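\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\fin}{\mathrm{in}}
\newcommand{\fout}{\mathrm{out}}

\title{\textbf{The Cost of Delegated Contracting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two privately informed parties can gain from a deal. A principal who cannot mediate decides only which menus one of them, the delegate, may propose to the other. We show that, with quasilinear payoffs and independent private values, this always suffices to realize $3/10$ of the first-best gains from trade. Types may have any dimension and distribution, the identity of the delegate is fixed, and no money enters or leaves. The guarantee holds for each type of the delegate, and the restrictions do not depend on his distribution. A guarantee of $3/8$ is impossible even for a single good, where a mediator is known to guarantee $1/2$. If the principal may attach fees to menus that average to zero, the best guarantee of delegation is exactly $1/2$. We apply the results to multiproduct monopoly regulation, partnerships, and auctions.
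\end{abstract}

\section{Introduction}

Many rules govern what may be proposed and leave the rest to the parties. A regulator approves tariffs, and a utility decides which one to post. A partnership agreement lists the buyout offers that one partner may make. An exchange approves auction formats, and a seller picks among them. The author of the rule takes no part in the transaction, and the proposer uses whatever market power the rule leaves him.

\citet{TV} call this arrangement \emph{delegated contracting} and ask what it loses relative to a centralized mechanism. They characterize the implementable outcomes: the proposer (the delegate) faces Bayesian incentive and interim participation constraints, and the responder (the agent) faces dominant-strategy and ex-post constraints. They also show that the difference matters, since no partnership can be dissolved efficiently through delegation. Their results leave open how large the loss can be. Can the absence of a mediator destroy almost all the gains from trade?

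There is reason to fear that it can. An unregulated proposer may realize an arbitrarily small fraction of the gains. A price cap that disciplines one of his types may drive another out of the market, and a menu approved for the second type is also open to the first. Since the principal handles no money, each type must finance its own information rent.

We show that the loss is nevertheless bounded by a universal constant. By Theorem~\ref{thm:main}, in every quasilinear environment with independent private values there are restrictions under which \emph{every type} of the delegate realizes at least $3/10$ of its first-best gains from trade. No single-crossing, regularity, or bound on the dimension is needed. The principal must know the distribution of the agent's type, but needs no information about the distribution of the delegate's.

The constant is not far from the truth. Theorem~\ref{thm:upper} gives a market for one good in which no restrictions attain $3/8$ of the first best, even when both distributions are known. We do not determine the exact constant between $3/10$ and $3/8$. A mediator always attains $1/2$ in such markets \citep{LQRW}, so delegation has a strictly lower worst case.

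Theorem~\ref{thm:fees} locates the source of this gap. If the principal may charge for some menus and subsidize others, breaking even on average, then delegation guarantees exactly $1/2$. In the worst case, therefore, nothing is lost by letting the agent see the offer before he responds. The loss comes from the inability to move money between types of the delegate.

\paragraph{Applications.}
First, a multiproduct monopolist with unknown marginal costs can be regulated, without taxes or subsidies, so that it generates $3/10$ of the efficient surplus at every cost vector. Second, any two-person partnership, with any number of assets, can be dissolved through delegation with the same guarantee, whichever partner proposes. Third, the guarantee extends to a delegate who runs an auction among many agents with combinatorial and mutually correlated values.

\paragraph{Related Literature.}
Work on hierarchies asks when delegation replicates centralization \citep{MMR,Mookherjee}. We use the model of \citet{TV} and bound the loss when it does not.

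A second literature approximates the gains that \citet{MS} showed to be unattainable. In bilateral trade, letting a randomly chosen side make an offer yields half of the second best \citep{BCWZ} and a constant fraction of the first best \citep{DMSW,Fei}, now known to be at least $1/e$ \citep{BWZ}. These results need both sides to be available as proposers. The guarantees we know of for a fixed proposer assume a monotone hazard rate \citep{BM,Fei}, and those for offers with multidimensional types assume independence across items \citep{CGMZ}. \citet{DS} and \citet{Bellam} restrict the offers of a fixed proposer for one good, and the former obtain a type-by-type guarantee. That guarantee concerns welfare including the seller's endowment, and does not imply one for gains from trade.

For mediated mechanisms, \citet{LQRW} prove the sharp bound $1/2$ in bilateral trade. \citet{BLWZ} extend it to matching markets, and \citet{BCWWX} to multidimensional markets. The last paper is closest to ours in method. We share its use of dual flows, due to \citet{CDW}, and its representation of a true type as an expected virtual type along a Markov chain. The coupling in our proof of Theorem~\ref{thm:fees} is also theirs, and \citet{BLWZ} use a related one.

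Their argument rests on a single budget multiplier and on Bayesian constraints for both sides. Delegation has one budget multiplier for each type of the delegate, and the agent's constraints must hold menu by menu. We handle the agent by scaling down efficient allocations and pricing them competitively, a device reminiscent of the proportional quantity reductions in \citet{AV18}. We handle the multipliers by a new estimate along the paths of a killed Markov chain.

\section{A model of delegated trade}\label{sec:model}

A delegate and an agent must select a decision $x$ from a compact metric space $X$ and a payment $t\in\R$ from the agent to the delegate. Their payoffs are, respectively,
\[
\theta\cdot z(x)+t \qquad\text{and}\qquad b(x,s)-t .
\]
The delegate privately knows $\theta\in\R^n$, and $z:X\to\R^n$ is continuous. The agent privately knows $s$, which is drawn from a complete probability space independently of $\theta$. The function $b$ is continuous in $x$ and measurable in $s$, and $\|b_s\|:=\max_x|b(x,s)|$ is integrable. There is a default decision $o$ with $z(o)=0$ and $b(o,s)=0$, so payoffs are measured as gains from trade. We extend $z$ and $b$ to lotteries $\xi\in\Delta X$ by taking expectations.

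A \emph{contract} is a pair $(\xi,t)$, a \emph{menu} is a set of contracts, and a \emph{contract space} is a set of menus. The game is that of \citet{TV}. The principal announces a contract space. The delegate picks one of its menus or walks away. The agent then picks a contract from the menu or walks away. Walking away yields $(o,0)$. Equilibrium means perfect Bayesian equilibrium.

The first-best surplus of type $\theta$ is
\[
S(\theta)=\E_s\Big[\max_{x\in X}\ \theta\cdot z(x)+b(x,s)\Big].
\]
In \emph{bilateral trade} with the buyer as delegate, $X=\{0,1\}$, $z(x)=x$ and $b(x,s)=-sx$.

A \emph{centralized mechanism} is a direct mechanism that is Bayesian incentive compatible and interim individually rational for both parties, and whose transfers always sum to zero. We use two known facts, only for comparisons with this benchmark. First, with independent types, a mechanism that meets these incentive and participation constraints and has no expected deficit can be turned into a centralized mechanism with the same decisions \citep{BN}. Second, in bilateral trade with types in $[0,1]$, the infimum over priors of the ratio between the best centralized surplus and $\E S(\theta)$ is $1/2$ \citep{LQRW}.

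\subsection{Guaranteed Surplus}

A contract space \emph{guarantees} $\gamma$ if it has an equilibrium in which, for every $\theta\in\R^n$, the expected sum of payoffs given $\theta$ is at least $\gamma S(\theta)$. This notion involves no prior on $\theta$. The agent's choice from a menu does not depend on his beliefs, and the delegate's choice depends only on the distribution of $s$.

\begin{theorem}\label{thm:main}
In every environment, some contract space guarantees $3/10$.
\end{theorem}

Thus a single contract space obtains, for every prior on $\theta$, at least $3/10$ of what a mediator who knew that prior could obtain.

The proof starts from the efficient allocation of a type $\theta$ and scales the expected value of $z$ by a factor $\varepsilon$. Let $W(\varepsilon)$ be the largest surplus consistent with this reduction. A menu of competitive prices achieves it and earns the delegate $\varepsilon W'(\varepsilon)$. If $W$ falls slowly as trade is scaled down, then most of the surplus survives in a menu that offers little to an imitating type. If $W$ falls quickly, then the scaled menus earn profits that can pay information rents. We show that these two effects together offset every weighted combination of the delegate's incentive and budget constraints. A separation argument then produces the contract space.

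Some loss relative to mediation is unavoidable.

\begin{theorem}\label{thm:upper}
Consider bilateral trade with the buyer as delegate, and let the principal know both distributions.
\begin{enumerate}
\item[(i)] For some distributions, every equilibrium of every contract space yields expected surplus below $\frac38\,\E S(\theta)$.
\item[(ii)] For each $\epsilon>0$ there are distributions for which every such equilibrium yields at most $\frac12+\epsilon$ times the surplus of some centralized mechanism.
\end{enumerate}
\end{theorem}

In these examples a rare buyer with the highest value could create much surplus by offering a high price, but would earn almost nothing by doing so. All other buyers trade mainly at low prices. Every low-price menu approved for them is also available to the highest buyer, so the principal must choose between the two sources of surplus. A mediator serves both, by taxing the common types slightly and subsidizing the rare one.

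This suggests giving the principal that one instrument. A \emph{contract space with fees} attaches to each menu a sum, possibly negative, that the delegate pays the principal on selecting it. The principal still receives no report from the agent, and the agent still decides after seeing the menu.

\begin{theorem}\label{thm:fees}
For every environment and every compactly supported prior on $\theta$, some contract space with fees has an equilibrium with expected fee zero and expected surplus at least $\frac12\,\E S(\theta)$. The constant $\frac12$ cannot be increased.
\end{theorem}

\subsection{Discussion of Assumptions}

\paragraph{Linear payoffs.}
Linearity in $\theta$ is no restriction if $X$ is finite: let $z(x)$ be the indicator vector of $x$, with the coordinate of $o$ deleted. Nor is it a restriction if the delegate has finitely many types: let $z(x)$ list their values for $x$.

\paragraph{Instruments.}
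Our menus may contain lotteries, and they may commit the delegate to a lump-sum payment to the agent. The delegate's participation is therefore interim, as in \citet{TV}. Some restriction on menus is essential. The proof of Theorem~\ref{thm:upper} includes an example in which an unrestricted delegate realizes a vanishing fraction of $S(\theta)$.

\paragraph{Independence.}
Independence ensures that all types of the delegate expect the same response to a given menu. The coordinates of either party's type may be correlated arbitrarily.

\paragraph{Selection and computation.}
As is usual in implementation, the principal may select the equilibrium, which here amounts to breaking ties. Our proof gives no closed form for the contract space. When decisions and types are finite, one can be found from the linear inequalities \eqref{eq:a}--\eqref{eq:c} below, together with the agent's constraints.

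\section{Applications}

\subsection{Regulation without Subsidies}

A firm supplies $n$ products at privately known constant marginal costs $c\in\R^n$, with no fixed cost. A unit mass of consumers have quasilinear preferences over bundles in a compact set $X\subset\R^n_+$ containing $0$. The regulator knows the distribution of preferences and publishes a list of approved tariffs. Unlike the regulator of \citet{BaronMyerson}, she neither pays nor taxes the firm. This is our model with $z(x)=x$ and $\theta=-c$.

\begin{corollary}
There is a list of tariffs, possibly with lotteries and rebates, such that for every $c$ some most profitable tariff on the list covers the firm's costs and generates at least $3/10$ of the total surplus of marginal-cost pricing.
\end{corollary}

\citet{AB} give conditions under which a price cap is optimal for one product without transfers, and \citet{AV00} study special multiproduct cases. Robust guarantees for a regulator who can use transfers appear in \citet{GS} and \citet{BHM}. The corollary allows any pattern of substitutes and complements and any number of products.

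\subsection{Dissolving Partnerships}

Two partners must reallocate finitely many assets. Each privately knows his value for every possible division, measured relative to the status quo. Their valuations are independent and have finite means.

\begin{corollary}
Whichever partner proposes, there is a set of admissible buyout menus under which each type of the proposer realizes at least $3/10$ of its first-best gains from reallocation, with no outside money.
\end{corollary}

For a single asset, \citet{TV} show that full efficiency through delegation requires a subsidy, although a mediator needs none when the partners are symmetric and their shares are similar \citep{CGK}. The corollary bounds the loss when no subsidy is available, for all shares and all distributions. With bounded valuations, Theorem~\ref{thm:fees} shows that a third party who breaks even on average raises the ex-ante guarantee to one half.

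\subsection{Delegated Auctions}

Now let the delegate face $N$ agents. A decision is a profile $x=(x_1,\dots,x_N)$ in a finite set $X$, and replacing any $x_i$ by a default $o_i$ keeps it in $X$. Agent $i$ has value $b_i(x_i,s_i)$, and $z(x)=\sum_i z_i(x_i)$, where $b_i(o_i,s_i)=0$ and $z_i(o_i)=0$. The agents' types lie in finite sets and may be correlated with one another, but their profile is independent of $\theta$. The delegate selects an approved mechanism whose outcome depends only on the agents' reports. The first best $S$ is defined with $b=\sum_i b_i$.

\begin{proposition}\label{prop:many}
The guarantees of Theorems~\ref{thm:main} and~\ref{thm:fees} hold for every $N$. Every approved mechanism can be taken to be dominant-strategy incentive compatible and ex-post individually rational for all agents, in expectation over its own lotteries.
\end{proposition}

For example, a seller with private item costs may face bidders with arbitrary valuations for bundles. A list of approved truthful auctions then secures $3/10$ of the gains from trade, although the seller picks the most profitable one and keeps all its revenue.

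\section{Conclusion}

Restricting one party's proposals always recovers a constant share of the gains from trade. The best universal share lies between $3/10$ and $3/8$, and fees that average to zero raise it to the mediator's $1/2$. Three questions remain. What is the exact share without fees? Can a principal who chooses the delegate reach $1/2$ in bilateral trade? And does any constant survive if she can restrict only individual contracts, leaving the delegate free to assemble them into menus?

\appendix
\section{Proofs}

\subsection*{Preliminaries}

A \emph{rule} is a measurable map $s\mapsto(\xi(s),t(s))$ that is incentive compatible and individually rational for the agent. Its range is a menu to which the rule is a best response. Its \emph{triple} is
\[
(y,v,t)=\E_s\big(z(\xi(s)),\ b(\xi(s),s),\ t(s)\big).
\]
If type $\theta$ offers this menu, his profit is $\theta\cdot y+t$ and the surplus is $\theta\cdot y+v$. Let $\K$ be the set of triples of rules. Let $Z$ be the convex hull of $z(X)$. For $y\in Z$, let $B(y)$ be the supremum of $\E\, b(\xi(s),s)$ over all measurable $\xi(\cdot)$ with $\E\, z(\xi(s))=y$.

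\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(i)] $\K$ is closed and convex and contains $0$. On $\K$, the coordinates $y,v$ are bounded and $t\le v$. Lowering $t$ keeps a triple in $\K$.
\item[(ii)] $B$ is bounded and concave, $B(0)\ge0$, and $S(\theta)=\max_{y\in Z}\theta\cdot y+B(y)$.
\item[(iii)] If $p$ is a supergradient of $B$ at $y$, then $(y,B(y),p\cdot y)\in\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mixtures of rules are rules, and lowering all payments by a constant preserves the agent's constraints. So only closedness needs proof in (i). Take rules $(\xi_k,t_k)$ whose triples converge. Participation gives $t_k(s)\le\|b_s\|$. Incentive compatibility gives $t_k(s)\ge t_k(s')-2\|b_{s'}\|$, and averaging over $s'$ bounds all payments below by a common constant.

Let $(h_j)$ be dense in the unit ball of $C(X)$. The maps
\[
s\mapsto\Big(\frac{t_k(s)}{1+\|b_s\|},\ \big(2^{-j}\textstyle\int h_j\,d\xi_k(s)\big)_{j\ge1}\Big)
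\]
are bounded in the Hilbert space $L^2(\ell^2)$. By weak compactness and Mazur's lemma, convex combinations of ever later terms converge almost surely. Off a null set, the corresponding lotteries converge weakly and the payments converge, and the limit satisfies the agent's constraints there. Give each type in the null set a best contract from the closure of the range of the limit together with $(o,0)$. One exists because $\Delta X$ is compact and payments are bounded below. The result is a rule, and by dominated convergence it has the limit triple.

Part (ii) follows from the definitions and a measurable selection of efficient decisions. For (iii), the compactness argument above shows that some $\xi(\cdot)$ attains $B(y)$. Since $y$ maximizes $B(y')-p\cdot y'$, this $\xi$ maximizes $\E[b(\xi(s),s)-p\cdot z(\xi(s))]$ among all measurable maps. Hence $\xi(s)$ is almost surely a best choice from the menu $\{(\xi',p\cdot z(\xi')):\xi'\in\Delta X\}$, which contains $(o,0)$. Changing $\xi$ on a null set gives the required rule.
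\end{proof}

For each $\theta$, fix a maximizer $y^*_\theta$ in (ii) and put
\[
W_\theta(\varepsilon)=\varepsilon\,\theta\cdot y^*_\theta+B(\varepsilon y^*_\theta),\qquad \varepsilon\in[0,1].
\]
This function is concave, $W_\theta(0)\ge0$, and its maximum is $W_\theta(1)=S(\theta)$. It is therefore nondecreasing, and it is locally Lipschitz on $(0,1]$.

\begin{lemma}\label{lem:ray}
For every $\varepsilon\in(0,1)$ there are a supergradient $w\ge0$ of $W_\theta$ at $\varepsilon$ and a triple $(y,v,t)\in\K$ with
\[
y=\varepsilon y^*_\theta,\qquad \theta\cdot y+v=W_\theta(\varepsilon),\qquad \theta\cdot y+t=\varepsilon w .
\]
\end{lemma}

\begin{proof}
Take $y^\circ$ in the relative interior of $Z$ and let $y_k=(1-\frac1k)y^*_\theta+\frac1k y^\circ$. As $0\in Z$, the point $\varepsilon y_k$ lies in the relative interior, so $B$ has a supergradient $p_k$ there. With $m_k=p_k\cdot y_k$,
\[
B(ey_k)\le B(\varepsilon y_k)+(e-\varepsilon)m_k\qquad\text{for all }e\in[0,1].
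\]
The cases $e=0,1$ show that $m_k$ is bounded. Pass to a subsequence with $m_k\to m$ and $B(\varepsilon y_k)\to v$. By Lemma~\ref{lem:K}, $(\varepsilon y^*_\theta,v,\varepsilon m)\in\K$, and in particular $v\le B(\varepsilon y^*_\theta)$. Concavity and boundedness give $\liminf_k B(ey_k)\ge B(ey^*_\theta)$. Hence $B(ey^*_\theta)\le v+(e-\varepsilon)m$ for all $e$. Taking $e=\varepsilon$ shows $v=B(\varepsilon y^*_\theta)$, and $w=\theta\cdot y^*_\theta+m$ has the stated properties.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

Steps 1--5 treat a finite set of types $\Theta\subset\R^n$, and Step 6 passes to all of $\R^n$.

\paragraph{Step 1: Reduction to an inequality.}
Fix $M\ge\max\{|\theta\cdot y|:\theta\in\Theta,\ y\in Z\}$ and let $\K_M=\{(y,v,t)\in\K:t\ge-M\}$. This set is compact and convex. It contains $0$ and the triples of Lemma~\ref{lem:ray} for $\theta\in\Theta$. We seek $(y_\theta,v_\theta,t_\theta)\in\K_M$ and $V_\theta\ge0$ such that, for all $\theta\in\Theta$ and $\theta'\ne\theta$,
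\begin{align}
\theta\cdot y_\theta+v_\theta&\ge\tfrac3{10}S(\theta),\label{eq:a}\\
\theta\cdot y_\theta+t_\theta&\ge V_\theta,\label{eq:b}\\
V_{\theta'}&\ge V_\theta+(\theta'-\theta)\cdot y_\theta.\label{eq:c}
\end{align}
Given a solution, lower each $t_\theta$ until \eqref{eq:b} binds. The triples remain in $\K$. Type $\theta$ earns $V_\theta\ge0$ from his own triple and, by \eqref{eq:c}, no more from any other.

Suppose there is no solution. Consider the set of vectors that lie weakly below some attainable vector of slacks in \eqref{eq:a}--\eqref{eq:c}. It is the sum of a compact convex set and a finitely generated cone, so it is closed and convex, and it misses the origin. Strict separation gives nonnegative multipliers $f(\theta)$, $\mu(\theta)$ and $\lambda(\theta,\theta')$ for \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} such that the weighted sum of slacks has a negative supremum. Write $\fout(\theta)=\sum_{\theta'}\lambda(\theta,\theta')$ and $\fin(\theta)=\sum_{\theta'}\lambda(\theta',\theta)$. The coefficient of $V_\theta$ cannot be positive, so
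\begin{equation}\label{eq:flow}
\nu(\theta):=\mu(\theta)+\fout(\theta)-\fin(\theta)\ge0 .
\end{equation}
Setting $V=0$ gives $\sum_\theta D(\theta)<\frac3{10}\sum_\theta f(\theta)S(\theta)$, where
\[
D(\theta)=\max_{\K_M}\Big\{f(\theta)(\theta\cdot y+v)+\mu(\theta)(\theta\cdot y+t)-\sum_{\theta'}\lambda(\theta,\theta')(\theta'-\theta)\cdot y\Big\}\ge0 .
\]
This strict inequality and \eqref{eq:flow} survive a small increase in $f$ and $\mu$, so we may assume that both are positive everywhere. We obtain a contradiction by proving
\begin{equation}\label{eq:key}
\sum_\theta f(\theta)S(\theta)\le(2\ln2+1.9)\sum_\theta D(\theta),
\end{equation}
since $2\ln2+1.9<10/3$.

\paragraph{Step 2: Two lower bounds on $D$.}
Let $g=f+\mu$, and define the virtual type
\[
\phi(\eta)=\eta-\frac1{g(\eta)}\sum_{\theta'}\lambda(\eta,\theta')(\theta'-\eta),\qquad\eta\in\Theta .
\]
Then $D(\eta)=\max_{\K_M}\{g(\eta)\phi(\eta)\cdot y+f(\eta)v+\mu(\eta)t\}$. Fix $\theta\in\Theta$, and write $W=W_\theta$ and $T(\eta)=(\phi(\eta)-\theta)\cdot y^*_\theta$. Inserting the triple of Lemma~\ref{lem:ray} gives, for every $\eta$ and $\varepsilon\in(0,1)$,
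\begin{equation}\label{eq:basic}
D(\eta)\ge g(\eta)\,\varepsilon T(\eta)+f(\eta)W(\varepsilon)+\mu(\eta)\,\varepsilon w .
\end{equation}
Concavity and $W(0)\ge0$ give $W(\varepsilon)\ge\varepsilon w$. Hence, wherever $W$ is differentiable,
\begin{equation}\label{eq:slope}
W'(\varepsilon)+T(\eta)\le\frac1\varepsilon\,\frac{D(\eta)}{g(\eta)} .
\end{equation}
Next take $u\in(0,1)$ and $\varepsilon=uf(\eta)/g(\eta)$. The right side of \eqref{eq:basic} equals $f(\eta)\,[uT(\eta)+W(\varepsilon)+(u-\varepsilon)w]$, and $W(\varepsilon)+(u-\varepsilon)w\ge W(u)$. Thus
\begin{equation}\label{eq:level}
\frac{W(u)}u+T(\eta)\le\frac1u\,\frac{D(\eta)}{f(\eta)} .
\end{equation}

\paragraph{Step 3: A killed Markov chain.}
Let $J$ be the continuous-time chain on $\Theta$ that jumps from $\eta$ to $\theta'$ at rate $\lambda(\eta,\theta')/f(\eta)$ and is killed at rate $\mu(\eta)/f(\eta)>0$. Let $\zeta<\infty$ be its lifetime. For $\tau\ge\zeta$, let $J_\tau$ be the state in which it was killed. Write $\E_\theta$ for expectation when $J_0=\theta$, and $\E_\nu=\sum_\theta\nu(\theta)\E_\theta$.

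Let $Q$ be the generator of the killed chain. By \eqref{eq:flow}, $fQ=-\nu$ as row vectors, so $f=\nu(-Q)^{-1}$ is the occupation measure under $\E_\nu$. Multiplying by the killing rate gives the measure of the last state. Hence, for every function $h$ on $\Theta$,
\begin{equation}\label{eq:occ}
\E_\nu\int_0^\zeta h(J_r)\,dr=\sum_\eta f(\eta)h(\eta),\qquad \E_\nu\, h(J_\zeta)=\sum_\eta\mu(\eta)h(\eta).
\end{equation}
We also claim that
\begin{equation}\label{eq:recover}
\E_\theta\int_0^\infty e^{-\tau}\phi(J_\tau)\,d\tau=\theta .
\end{equation}
Call the left side $I(\theta)$. It is the mean of $\phi(J)$ when an independent exponential clock of rate one rings. In state $\theta$, the clock rings or the chain is killed at total rate $g(\theta)/f(\theta)$. Conditioning on the first event gives
\[
\big(g(\theta)+\fout(\theta)\big)I(\theta)=g(\theta)\phi(\theta)+\sum_{\theta'}\lambda(\theta,\theta')I(\theta').
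\]
This system has a unique solution because $g>0$. By the definition of $\phi$, that solution is $I(\theta)=\theta$.

\paragraph{Step 4: A bound along each path.}
Let $\tau_0=\ln(6/5)$. For $\delta>0$ define
\[
\ell(\delta)=\max\{\delta/2,\ \delta-\tau_0\},\quad u_1=1-e^{-\delta/2},\quad u_2=1-e^{-\ell(\delta)},\quad H(\delta)=\frac{\ln(1/u_2)}{1-u_2}.
\]
The function $H$ is decreasing, because it is the average of $1/\varepsilon$ over $(u_2,1)$.

Fix a path that starts at $\theta$ and has lifetime $\delta$. We apply Step 2 with $\eta=J_\tau$ in three ways.
\begin{itemize}
\item For $\tau<\delta/2$, use \eqref{eq:level} with $u=u_1$.
\item For almost every $\tau\in(\delta/2,\ell(\delta))$, use \eqref{eq:slope} with $\varepsilon=1-e^{-\tau}$.
\item For $\tau>\ell(\delta)$, use the average of \eqref{eq:slope} over $\varepsilon\in(u_2,1)$.
\end{itemize}
Multiply by $e^{-\tau}$ and integrate over $\tau>0$. On the left, the terms in $W$ from the three ranges are $W(u_1)$, $W(u_2)-W(u_1)$ and $W(1)-W(u_2)$. They sum to $S(\theta)$. Therefore
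\[
S(\theta)+\int_0^\infty e^{-\tau}T(J_\tau)\,d\tau\le\Gamma(J),
\]
where
\begin{align*}
\Gamma(J)={}&\int_0^{\delta/2}\frac{e^{-\tau}}{1-e^{-\delta/2}}\,\frac Df(J_\tau)\,d\tau
+\int_{\delta/2}^{\ell(\delta)}\frac{e^{-\tau}}{1-e^{-\tau}}\,\frac Dg(J_\tau)\,d\tau\\
&+\int_{\ell(\delta)}^{\delta}e^{-\tau}H(\delta)\,\frac Dg(J_\tau)\,d\tau
+e^{-\delta}H(\delta)\,\frac Dg(J_\delta).
\end{align*}
Our choices depended on the lifetime of the path, but the coefficient of $T(J_\tau)$ is $e^{-\tau}$ in every case. So \eqref{eq:recover} shows that the term in $T$ has mean zero, and
\begin{equation}\label{eq:path}
S(\theta)\le\E_\theta\,\Gamma(J).
\end{equation}

\paragraph{Step 5: Summing over types.}
By \eqref{eq:occ}, \eqref{eq:path} and the Markov property,
\begin{equation}\label{eq:shift}
\sum_\theta f(\theta)S(\theta)\le\E_\nu\int_0^\zeta\Gamma(J_{\sigma+\cdot})\,d\sigma .
\end{equation}
The shifted path has lifetime $\delta=\zeta-\sigma$. All integrands are nonnegative, so we may exchange the integrals and enlarge their ranges.

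\emph{The last term of $\Gamma$.} The total coefficient of $(D/g)(J_\zeta)$ is at most $\psi:=\int_0^\infty e^{-\delta}H(\delta)\,d\delta$. Splitting at $\delta=2\tau_0$ gives
\[
\psi=2\int_0^{1/6}\ln\frac1u\,du+\frac56\int_{\tau_0}^\infty\ln\frac1{1-e^{-\tau}}\,d\tau
=\frac{1+\ln6}3+\frac56\,\mathrm{Li}_2(5/6),
\]
where $\mathrm{Li}_2(a)=\sum_{j\ge1}a^j/j^2$. Euler's reflection formula and $\mathrm{Li}_2(1/6)>1/6$ yield
\[
\mathrm{Li}_2(5/6)=\frac{\pi^2}6-\ln6\,\ln\frac65-\mathrm{Li}_2(1/6)<1.153 .
\]
Hence $\psi<0.931+0.961<1.9$.

For the other terms, fix a time $r=\sigma+\tau<\zeta$ and let $\rho=\zeta-r$. Then $\delta=\rho+\tau$. The condition $\tau<\delta/2$ reads $\tau<\rho$, and $\tau<\delta-\tau_0$ reads $\rho>\tau_0$.

\emph{The first term.} With $a=e^{-\rho/2}$, the coefficient of $(D/f)(J_r)$ is at most
\begin{align*}
\int_0^\rho\frac{e^{-\tau}\,d\tau}{1-e^{-(\rho+\tau)/2}}
&=\frac2{a^2}\int_{a^2}^{a}\frac{u\,du}{1-u}
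=2-\frac{2\,(a-\ln(1+a))}{a^2}\\
&=2-2\int_0^1\frac{u\,du}{1+au}\ \le\ 2\ln2 ,
\end{align*}
where the inequality uses $a\le1$.

\emph{The two middle terms.} These involve $\tau>\rho$. If $\rho>\tau_0$, only the second term of $\Gamma$ occurs, and the coefficient of $(D/g)(J_r)$ is at most
\[
\int_\rho^\infty\frac{e^{-\tau}\,d\tau}{1-e^{-\tau}}=\ln\frac1{1-e^{-\rho}}\le\ln6<1.9 .
\]
If $\rho<\tau_0$, only the third term occurs. Since $H$ is decreasing, the coefficient is then at most $\int_\rho^\infty e^{-\tau}H(\rho+\tau)\,d\tau\le\psi<1.9$.

The right side of \eqref{eq:shift} is therefore at most
\[
2\ln2\ \E_\nu\int_0^\zeta\frac Df(J_r)\,dr+1.9\ \E_\nu\Big[\int_0^\zeta\frac Dg(J_r)\,dr+\frac Dg(J_\zeta)\Big].
\]
By \eqref{eq:occ} and $g=f+\mu$, each expectation equals $\sum_\eta D(\eta)$. This proves \eqref{eq:key}, so \eqref{eq:a}--\eqref{eq:c} has a solution for every finite $\Theta$.

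\paragraph{Step 6: All types.}
For $\theta\in\R^n$, let $A_\theta$ be the set of triples in $\K$ that give $\theta$ nonnegative profit and surplus at least $\frac3{10}S(\theta)$. It is compact, and it is nonempty by the finite case. In the compact product $\prod_\theta A_\theta$, the requirement that $\theta$ weakly prefer his own triple to that of $\theta'$ defines a closed set. By the finite case, any finitely many of these requirements can be met. Hence all of them can be met at once.

Let $\mathcal D\subset\K$ be the closure of the resulting set of triples. For each $\theta$, some profit maximizer over $\mathcal D$ lies in $A_\theta$. The correspondence of such maximizers is locally bounded and has a closed graph, so it has a Borel selection.

For each triple in $\mathcal D$, choose a rule that generates it and approve the range of that rule as a menu. To make the menus distinct, add to each a contract $(o,t')$ with a different $t'>0$, which the agent never takes. Let the agent follow the chosen rules and the delegate follow the selection, with beliefs given by Bayes' rule where it applies. This is an equilibrium with the required surplus. \hfill$\blacksquare$

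\subsection*{Proof of Theorem~\ref{thm:upper}}

Fix small $\alpha,m>0$ and let $\kappa=1-\alpha$. The seller's cost has distribution function $G(s)=m(1-s)^{-\kappa}$ on $[0,\bar s]$, where $G(\bar s)=1$. It has an atom of size $m$ at zero. The buyer's distribution is proportional to the measure with an atom of size $\alpha$ at $1$ and density $\kappa h(\theta)$ on $[\alpha,1)$. For part (ii) we take $h(\theta)=1/\theta$. For part (i) we take $h(\theta)=1/\theta$ below $0.98$ and $h(\theta)=2$ from $0.98$ on. We integrate against this measure throughout, since the normalization cancels from ratios.

Fix any equilibrium of any contract space. Let $P(\theta)$, $U(\theta)$ and $\Sigma(\theta)$ be the probability of trade, the buyer's profit and the surplus given $\theta$.

\paragraph{Step 1: The highest buyer.}
Let $q(s)$ be the probability that seller $s$ trades with buyer $1$. By the envelope theorem and participation, this seller earns at least $\int_s^{\bar s}q$. Averaging over $s$ gives $\Sigma(1)-U(1)\ge\int_0^{\bar s}qG$. Since $(1-s)G'(s)=\kappa G(s)$, we have $\Sigma(1)=mq(0)+\kappa\int_0^{\bar s}qG$. Together these give
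\begin{equation}\label{eq:top}
\alpha\Sigma(1)+\kappa U(1)\le m .
\end{equation}

\paragraph{Step 2: The other buyers.}
For any number $p$ we have $\theta-s\le(\theta-p)+(p-s)^+$, so $\Sigma(\theta)\le(\theta-p)P(\theta)+S(p)$. Where $h=1/\theta$, the choice $p=0$ gives $h\Sigma\le P$. Where $h=2$, the choice $p=1/2$ and the bound $S(1/2)\le m\ln2$ give $h\Sigma\le P+2m\ln2$. The buyer's envelope condition and participation give $\int_\alpha^1P\le U(1)$. With \eqref{eq:top}, total surplus satisfies
\begin{equation}\label{eq:del}
\frac1m\Big(\alpha\Sigma(1)+\kappa\int_\alpha^1h\Sigma\Big)\le
\begin{cases}1+(\ln2)/25<1.0278&\text{in (i)},\\ 1&\text{in (ii)}.\end{cases}
\end{equation}

\paragraph{Step 3: The first best.}
As $m\to0$, $S(\theta)/m$ increases to $(1-(1-\theta)^\alpha)/\alpha$. Letting $m\to0$ and then $\alpha\to0$, the first-best surplus divided by $m$ tends to $1+\int_0^1h(\theta)\ln\frac1{1-\theta}\,d\theta$. In case (i) this equals
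\[
1+\frac{\pi^2}6+\int_{0.98}^1\Big(2-\frac1\theta\Big)\ln\frac1{1-\theta}\,d\theta
\ \ge\ 1+\frac{\pi^2}6+\frac{48}{49}\cdot\frac{1+\ln50}{50}\ >\ 2.7411 .
\]
Since $\frac38\cdot2.7411>1.0279$, part (i) follows from \eqref{eq:del}.

\paragraph{Step 4: The mediator.}
In case (ii), let trade occur exactly when $s=0$ or $\theta=1$. Upon trade, the buyer pays $\alpha$ if $s=0$ and $1$ otherwise, and the seller receives $\bar s$ if $\theta=1$ and $0$ otherwise. These are threshold payments, so truthful reporting and participation are optimal. A deficit arises only at $(\theta,s)=(1,0)$, and it contributes at most $\alpha m$. The profiles with $\theta<1$ and $s=0$ contribute revenue $\alpha m\kappa\ln(1/\alpha)$, which is larger for small $\alpha$. By the first fact in Section~\ref{sec:model}, a centralized mechanism makes the same decisions. Its surplus divided by $m$ is $\kappa(1-\alpha)+\alpha S(1)/m$, which tends to $2$. With \eqref{eq:del}, this proves (ii).

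Finally, an unrestricted buyer of value $1$ earns $m$ by offering price zero. As $\Sigma(1)\ge U(1)$, inequality \eqref{eq:top} then forces $\Sigma(1)=m$, while $S(1)/m\to1/\alpha$ as $m\to0$. So without restrictions no positive fraction is guaranteed. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:fees}}

\paragraph{Step 1: Finite priors.}
Let the prior $F$ have finite support $\Theta$. We seek triples in $\K_M$ and numbers $V_\theta\ge0$ that satisfy \eqref{eq:c} and
\begin{equation}\label{eq:avg}
\E_F[\theta\cdot y_\theta+v_\theta]\ge\tfrac12\E_F S(\theta),\qquad \E_F[\theta\cdot y_\theta+t_\theta-V_\theta]\ge0 .
\end{equation}
Given these, raise all $V_\theta$ by a constant until the second inequality binds, and charge the fee $\theta\cdot y_\theta+t_\theta-V_\theta$ for the menu of $\theta$. This gives the required equilibrium.

If there is no solution, the earlier separation argument gives multipliers that satisfy \eqref{eq:flow} and $\sum D<\frac12\sum fS$, where now $f$ and $\mu$ are both positive multiples of $F$. So $f=\alpha g$ and $\mu=\kappa g$ for constants $\alpha,\kappa>0$ with $\alpha+\kappa=1$.

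We follow \citet{BCWWX} on the delegate's side. Let $J$ now be the chain with jump rates $\lambda(\eta,\theta')/g(\eta)$ and no killing, and let $L$ be its generator. Then $\phi$ is obtained by applying $\mathrm{Id}-L$ to the map $\eta\mapsto\eta$, so \eqref{eq:recover} holds for this chain too. By \eqref{eq:flow}, $gL\le\kappa g$, and hence $ge^{\tau L}\le e^{\kappa\tau}g$.

For $u\in(0,1)$, put $\tau(u)=-\ln(1-u)$. Apply \eqref{eq:basic} with $\varepsilon=u^\kappa$ and $\eta=J_{\tau(u)}$, and divide by $\varepsilon g(\eta)$. For almost every $u$,
\[
u^{-\kappa}\frac Dg(J_{\tau(u)})\ge T(J_{\tau(u)})+\alpha u^{-\kappa}W(u^\kappa)+\kappa W'(u^\kappa)
=T(J_{\tau(u)})+\frac d{du}\big[u^\alpha W(u^\kappa)\big].
\]
Integrate over $u$ and take $\E_\theta$. By \eqref{eq:recover}, the right side becomes $W(1)=S(\theta)$. Multiply by $f(\theta)=\alpha g(\theta)$, sum over $\theta$, and use $ge^{\tau(u)L}\le(1-u)^{-\kappa}g$:
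\[
\sum fS\le\alpha\int_0^1\big(u(1-u)\big)^{-\kappa}du\,\sum D\le2\sum D .
\]
The last step uses $\big(\frac1u+\frac1{1-u}\big)^\kappa\le u^{-\kappa}+(1-u)^{-\kappa}$. This is a contradiction.

\paragraph{Step 2: General priors.}
Round $\theta$ to a finite grid of mesh $1/k$, apply Step 1 with a common $M$, and give each type the values $(y,v,t,V)$ of its grid point. These functions of $\theta$ are uniformly bounded. For $V$ this holds because it is nonnegative, has bounded mean, and is uniformly Lipschitz on the grid by \eqref{eq:c}. They satisfy \eqref{eq:c} and \eqref{eq:avg} up to errors $O(1/k)$.

By weak compactness and Mazur's lemma, convex combinations of ever later terms converge $F$-almost surely. The limit has triples in $\K_M$, satisfies \eqref{eq:avg}, and satisfies \eqref{eq:c} for all pairs of types outside a null set. Define fees as in Step 1. Approve the closure of the resulting bounded set of triples and fees, so that the types in the null set also have best responses.

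\paragraph{Step 3: Tightness.}
An equilibrium with expected fee zero induces a Bayesian incentive compatible, interim individually rational mechanism with no expected deficit. By the two facts in Section~\ref{sec:model}, such mechanisms cannot guarantee more than $1/2$ in bilateral trade. \hfill$\blacksquare$

\subsection*{Proof of Proposition~\ref{prop:many}}

Let $\K$ be the set of triples of randomized mechanisms that are dominant-strategy incentive compatible and ex-post individually rational, with $v$ and $t$ summed over agents. The proofs of Lemma~\ref{lem:ray} and of both guarantees use only the properties listed in Lemma~\ref{lem:K}, so it suffices to check these. The set $\K$ is a linear image of a polyhedron and hence closed. The rest of (i) and (ii) is immediate.

For (iii), let $p$ be a supergradient of $B$ at $y$. As before, an allocation that attains $B(y)$ maximizes $\sum_jb_j(x_j,s_j)-p\cdot z(x)$ at every profile of positive probability. Choose it to do so at the other profiles too. When $x$ is selected, charge agent $i$ the Vickrey--Clarke--Groves payment
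\[
\max_{x':\,x'_i=o_i}\Big\{\sum_{j\ne i}b_j(x'_j,s_j)-p\cdot z(x')\Big\}-\Big\{\sum_{j\ne i}b_j(x_j,s_j)-p\cdot z(x)\Big\}.
\]
This mechanism is dominant-strategy incentive compatible and ex-post individually rational. Taking $x'=(o_i,x_{-i})$ shows that agent $i$ pays at least $p\cdot z_i(x_i)$. Expected revenue is therefore at least $p\cdot y$, and a lump-sum rebate of the excess gives the triple $(y,B(y),p\cdot y)$. \hfill$\blacksquare$

\end{document}
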